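# A short proof of the classification of irreducible modules for the $\mathbb Z_2$-orbifold of $K(sl_2,k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wang classified the irreducible modules of the $\mathbb Z_2$-orbifold of the parafermion vertex operator algebra $K(sl_2,k)$, and found their lowest weights and lowest weight vectors. We give a short proof of this result. An interpolation argument reduces the irreducibility of the twisted modules to a parity statement about $\widehat{sl}_2$. The exceptional lowest weights are then controlled by the roots of one polynomial of degree five.

## 1. The theorem

Fix an integer $k\ge3$ and a Chevalley basis $h,e,f$ of $sl_2$. For $0\le i\le k$, let $L(k,i)$ be the irreducible level $k$ highest weight module of $\widehat{sl}_2$ whose top space $P_i$ has dimension $i+1$. Write $x(n)$ for the action of $x\otimes t^n$ on it.

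Let $V=L(k,0)$, let $H\subset V$ be the Heisenberg subalgebra generated by $h$, and let $K=K(sl_2,k)$ be the commutant of $H$. The kernel of $h(0)$ on $V$ is $H\otimes K$. The involution $\sigma:h\mapsto-h,\ e\leftrightarrow f$ acts on $V$ and on $K$. The algebra $K$ has a Virasoro primary vector $W$ of weight 3, unique up to a scalar.

**Modes are indexed by weight.** If $x$ has weight $p$, we write $Y(x,z)=\sum x_nz^{-n-p}$ on any module, twisted or not. The modes of the conformal vector $\omega$ of $K$ are $L_n$. *Depth* means weight minus lowest weight, and $M(r)$ is the depth $r$ subspace of $M$.

For $0\le j\le i\le k$, put
$$M^{i,j}=\{w\in L(k,i): h(n)w=\delta_{n,0}(i-2j)w\ \text{ for } n\ge0\},$$
and let $v^{i,j}$ span $P_i\cap M^{i,j}$. Put
$$\lambda_{i,j}=\frac{i(k-i)}{2k(k+2)}+\frac{j(i-j)}k,\qquad \mu_i=\frac{i(i-k)}{4(k+2)}+\frac{k-1}{16}.$$
In Section 4 we construct $\sigma$-twisted $K$-modules $\Omega_i$ with top vectors $\eta_i$. For even $k$ we also construct a splitting $\Omega_{k/2}=\Omega^{\rm ev}\oplus\Omega^{\rm odd}$.

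**Theorem** (Jiang–Wang [JW1]). *The algebra $K^\sigma$ has exactly $(k+1)(k+7)/4$ inequivalent irreducible modules if $k$ is odd, and $(k^2+8k+28)/4$ if $k$ is even. They are the following.*

1. *The modules $M^{i,0}$ with $0<i<k/2$, and the modules $M^{i,j}$ with $0<2j<i\le k$. Here $M^{i,j}$ has lowest weight $\lambda_{i,j}$ and lowest weight vector $v^{i,j}$.*
2. *Two summands $M^+$ and $M^-$ of each module $M=M^+\oplus M^-$ in the table below. The module $M^+$ has lowest weight $\Delta$ and is generated by $v$. The module $M^-$ has lowest weight $\Delta+d$ and is generated by $W_{-d}v$.*

| $M$ | range | $v$ | $\Delta$ | $d$ |
|---|---|---|---|---|
| $K$ | | $\mathbf 1$ | $0$ | $3$ |
| $M^{i,i/2}$ | $i$ even, $0<i<k$ | $v^{i,i/2}$ | $\lambda_{i,i/2}$ | $1$ |
| $M^{k,k/2}$ | $k$ even | $v^{k,k/2}$ | $\lambda_{k,k/2}$ | $2$ |
| $M^{k/2,0}$ | $k$ even | $v^{k/2,0}$ | $\lambda_{k/2,0}$ | $2$ |
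| $\Omega_0$ | | $\eta_0$ | $\mu_0$ | $3/2$ |
| $\Omega_i$ | $0<i<k/2$ | $\eta_i$ | $\mu_i$ | $1/2$ |
| $\Omega^{\rm ev}$ | $k$ even | $\eta_{k/2}$ | $\mu_{k/2}$ | $3/2$ if $k\ne4$; $5/2$ if $k=4$ |
| $\Omega^{\rm odd}$ | $k$ even | $e_{-1/2}\eta_{k/2}$ | $\mu_{k/2}+\frac12$ | $1/2$ |

In the notation of [JW1], the twisted modules in the table are $W(k,i)$ for $0\le i\le k/2$, and $\widetilde{W(k,k/2)}=\Omega^{\rm odd}$.

### Previous work

The only earlier proof I know of is the one in [JW1]. The sequel [JW2] quotes the theorem and determines the fusion rules.

The proof in [JW1] computes $\mu_i$ from a nine-vector eigenbasis of the weight 2 space of $V$. It finds the extra twisted module for even $k$ by testing a vector against the strong generators of $K$, of weights $2,3,4,5$. It finds the numbers $d$ by expanding modes of a six-term cubic expression for $W$, case by case.

The spaces $\Omega_i$ are the vacuum spaces of Lepowsky and Wilson [LW]. The weights $\mu_i$ are known in physics as dimensions of disorder fields [ZF]; see also [GP].

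### What is new

The contribution of this paper is the proof. Two short lemmas replace the calculations just described.

- Lemma 1 shows that the modes of $H\otimes K$ account for all even products of the twisted modes of $e$. This gives the irreducibility and inequivalence of the twisted modules, and shows that the extra module comes from a parity grading.
- Lemma 3 shows that if $W_{-a}$ and $W_{-b}$ both kill a top vector of weight $\Delta$, where $0<a<b$, then $a^2+b^2=5-120\Delta/c$. Here $c$ is the central charge. This reduces the determination of $d$ to the smallest possible depth, apart from one dimension count at $k=4$.

We use neither the formula for $W$ nor the generators of weights 4 and 5. We use no result of [JW1] or [JW2].

## 2. Quoted results

The results (A)–(C) are also the starting point of [JW1].

**(A) The algebra $K$** [DLY, ALY1, ALY2]. It is simple, rational, $C_2$-cofinite and of CFT type, with $c=2(k-1)/(k+2)$. In weights at most 3 it has the basis $\mathbf 1,\omega,L_{-1}\omega,W$. Moreover $\sigma W=-W$, and by [DLY, §2]
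$$W_3W=\alpha\mathbf 1,\qquad W_2W=0,\qquad W_1W=\frac{6\alpha}c\,\omega,\qquad\text{with }\alpha\ne0. \tag{1}$$
(The last coefficient is forced by $L_2W_1W=3W_3W$.)

**(B) Its untwisted modules** [DLY, Theorem 4.4], [ALY1, Theorem 8.2]. Each $M^{i,j}$ is an irreducible $K$-module whose top space is $\mathbb Cv^{i,j}$, of weight $\lambda_{i,j}$. The $k(k+1)/2$ modules with $0\le j<i\le k$ form a complete list without repetition. Also $M^{i,i}\cong M^{k-i,0}$ and $M^{k,0}\cong K$.

**(C) General orbifold theory.** Call an irreducible untwisted $K$-module $M$ *stable* if $M\circ\sigma\cong M$.

*(C1)* The number of irreducible $\sigma$-twisted $K$-modules is at most the number of stable modules [DLM, Theorem 10.2].

*(C2)* A stable module, or an irreducible twisted module, splits as $M=M^+\oplus M^-$. The modes of $\sigma$-even vectors preserve the summands, and the modes of $\sigma$-odd vectors exchange them. In the twisted case the summands consist of the integral and the non-integral depths.

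Suppose that all irreducible twisted and untwisted modules other than $K$ have positive lowest weight. Then these $M^\pm$, together with one member of each pair $\{M,M\circ\sigma\}$ of non-stable modules, list the irreducible $K^\sigma$-modules without repetition. This is [DRX, Theorems 3.1–3.3], which builds on [DM]. It applies because $K^\sigma$ is rational and $C_2$-cofinite [Mi, CM].

We also use Li's construction of twisted modules for inner automorphisms, and textbook facts on affine and Heisenberg Lie algebras. They are stated in Section 4.

## 3. The stable modules

As in [JW1], consider the $sl_2$-triple
$$h'=e+f,\qquad e'=\tfrac12(h-e+f),\qquad f'=\tfrac12(h+e-f).$$
Then $\sigma=\exp(\pi\sqrt{-1}\,h'(0)/2)$. The same exponential acts on $L(k,i)$, conjugates $Y(x,z)$ into $Y(\sigma x,z)$, and maps $M^{i,j}$ onto $M^{i,i-j}$. Hence $M^{i,j}\circ\sigma\cong M^{i,i-j}$.

On the list in (B), therefore, $\sigma$ fixes $(k,0)$ and acts by
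$$(i,j)\mapsto(i,i-j)\quad(j>0),\qquad (i,0)\mapsto(k-i,0)\quad(i<k).$$
So part 1 of the Theorem lists one member of each non-stable pair, and the first four rows of the table list the stable modules. The number of stable modules is
$$s=\frac{k+1}2\quad(k\text{ odd}),\qquad s=\frac k2+2\quad(k\text{ even}).$$

## 4. The twisted modules

### 4.1 Even products of currents

On a $\sigma$-twisted $V$-module, $e+f$ has modes indexed by $\mathbb Z$, while $h$ and $e-f$ have modes indexed by $\frac12+\mathbb Z$. Thus $h_n=0$ for $n\in\mathbb Z$, and
$$f_n=(-1)^{2n}e_n\qquad(n\in\tfrac12\mathbb Z).$$
Since $e_m=\frac12(e+(-1)^{2m}f)_m$, the twisted commutator formula gives
$$[e_m,f_n]=\tfrac12\,(h_{m+n}+km\,\delta_{m+n,0})\qquad(m,n\in\tfrac12\mathbb Z).\tag{2}$$
For $m\in\frac12+\mathbb Z$ it also gives $[h_m,e_n]=2e_{m+n}$ and $[h_m,h_n]=2km\,\delta_{m+n,0}$.

Let $U$ be the associative algebra generated by the $h_m$ and $e_n$ subject to these relations. The parity of the number of factors $e_n$ in a monomial defines a grading $U=U^{\rm ev}\oplus U^{\rm odd}$. The subalgebra $U^{\rm ev}$ is generated by the $h_m$ and the products $e_mf_n=\pm e_me_n$.

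**Lemma 1.** *Let $T$ be a $\sigma$-twisted $V$-module. A subspace $N\subset T$ that is invariant under all modes of $H\otimes K$ is invariant under $U^{\rm ev}$.*

*Proof.* For $w\in T$, write
$$A(z_1,z_2)=(z_1-z_2)^2\,Y(e,z_1)Y(f,z_2)w=\sum_{p,q\in\frac12\mathbb Z}A_{p,q}z_1^pz_2^q.$$
By locality, both $p$ and $q$ are bounded below. Expanding in nonnegative powers of $y$, we have
$$A(z+y,z)=y^2\,Y(Y(e,y)f,z)w.\tag{3}$$
This is the "modified weak associativity" of [DoLM]. To check it, first replace $e$ by $x=e+(-1)^{2r}f$, with $r\in\{0,\frac12\}$, and call the resulting series $A_x$. The twisted Jacobi identity, multiplied by $y^2$, reads
$$z_1^{-1}\delta\Big(\frac{z+y}{z_1}\Big)A_x(z_1,z)=z_1^{-1}\Big(\frac{z+y}{z_1}\Big)^{r}\delta\Big(\frac{z+y}{z_1}\Big)\,y^2\,Y(Y(x,y)f,z)w.$$
Apply $\operatorname{Res}_{z_1}z_1^r$, cancel $(z+y)^r$, and average over the two values of $r$. This gives (3).

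Now let $w\in N$. The coefficients of $Y(e,y)f$ are killed by $h(0)$, so they lie in $H\otimes K$. Hence the right side of (3) has coefficients in $N$. That is,
$$\sum_{p+q=l}\binom pn A_{p,q}\in N\qquad\text{for all } l\in\tfrac12\mathbb Z,\ n\in\mathbb Z_{\ge0}.$$
For fixed $l$ only finitely many $p$ occur, and the polynomials $\binom pn$ span $\mathbb C[p]$. By Lagrange interpolation, every $A_{p,q}$ lies in $N$.

Multiplication by $(z_1-z_2)^2$ is injective on $T/N$-valued series whose powers of $z_2$ are bounded below. Therefore $e_mf_nw\in N$ for all $m,n$. Also $h_mw\in N$, because $h\in H$. ∎

### 4.2 Construction

Li's $\Delta$-operator for the vector $h'/4$ turns $L(k,i)$ into a $\sigma$-twisted $V$-module $T_i$ [Li], with
$$e'_n=e'(n+\tfrac12),\qquad f'_n=f'(n-\tfrac12),\qquad h'_n=h'(n)+\tfrac k2\delta_{n,0}.$$
Its weight operator is $L_{\rm aff}(0)+\frac14h'(0)+\frac k{16}$, where $L_{\rm aff}(0)$ is the untwisted Sugawara operator. These formulas identify $U$ with the level $k$ enveloping algebra of $\widehat{sl}_2$, and $T_i$ with $L(k,i)$ in a principal gradation. In particular, $T_i$ is irreducible over $U$.

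The top space of $T_i$ is spanned by a vector $\eta_i\in P_i$ with $h'(0)\eta_i=-i\eta_i$. Thus
$$e_0\eta_i=\tfrac12h'_0\eta_i=\frac{k-2i}4\,\eta_i.\tag{4}$$
By [Kac, Corollary 10.4], $T_i$ is the quotient of the Verma module on $\eta_i$ by the submodule generated by the singular vectors
$$(e'_{-1/2})^{i+1}\eta_i\quad\text{and}\quad(f'_{-1/2})^{k-i+1}\eta_i.\tag{5}$$
Here $e'_{-1/2}=\frac12h_{-1/2}-e_{-1/2}$ and $f'_{-1/2}=\frac12h_{-1/2}+e_{-1/2}$. We use $T_i$ only for $i\le k/2$. Then $T_i$ agrees with the Verma module in depths at most $i/2$.

Define
$$\Omega_i=\{w\in T_i: h_nw=0\text{ for all }n>0\}.$$
This is a $\sigma$-twisted $K$-module. By complete reducibility for Heisenberg algebras [Kac, §9.13],
$$T_i=F\otimes\Omega_i,\qquad F=\mathbb C[h_{-1/2},h_{-3/2},\dots],$$
and $H\otimes K$ acts factor by factor. The twisted Fock module $F$ has lowest weight $\frac1{16}$. So the top vector $\eta_i$ of $\Omega_i$ has weight
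$$\frac{i(i+2)}{4(k+2)}-\frac i4+\frac k{16}-\frac1{16}=\mu_i.$$

Suppose that $i=k/2$. Then $e_0\eta_i=0$, so the Verma module inherits the parity grading of $U$. So does its unique irreducible quotient:
$$T_{k/2}=T^{\rm ev}\oplus T^{\rm odd},\qquad \eta_{k/2}\in T^{\rm ev}.$$
Let $\tau=(-1)^{h(0)/2}$, an automorphism of $V$ that commutes with $\sigma$. The parity involution of $T_{k/2}$ conjugates $Y(x,z)$ into $Y(\tau x,z)$ for $x=h,e,f$, and hence for all $x\in V$. Since $\tau$ is trivial on $H\otimes K$, we obtain a decomposition of twisted $K$-modules
$$\Omega_{k/2}=\Omega^{\rm ev}\oplus\Omega^{\rm odd},\qquad T^{\rm ev}=F\otimes\Omega^{\rm ev},\quad T^{\rm odd}=F\otimes\Omega^{\rm odd}.$$
The top space of $T^{\rm odd}$, and therefore of $\Omega^{\rm odd}$, is spanned by $\tilde\eta=e_{-1/2}\eta_{k/2}$. Its $L_0$-weight is $\mu_{k/2}+\frac12$. By (2),
$$e_0\tilde\eta=-\tfrac12h_{-1/2}\eta_{k/2},\qquad e_{1/2}\tilde\eta=-\tfrac k4\,\eta_{k/2}.\tag{6}$$

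### 4.3 Classification

**Proposition 2.** *The modules $\Omega_i$ with $0\le i<k/2$, together with $\Omega^{\rm ev}$ and $\Omega^{\rm odd}$ when $k$ is even, list the irreducible $\sigma$-twisted $K$-modules without repetition.*

*Proof.* *Irreducibility.* Let $M$ be one of these modules and let $N\ne0$ be a submodule. Choose a nonzero homogeneous $w\in N$. By Lemma 1, $U^{\rm ev}w\subset F\otimes N$. It suffices to show that $U^{\rm ev}w=F\otimes M$.

For $\Omega^{\rm ev}$ and $\Omega^{\rm odd}$, this follows by comparing parities in $Uw=T_{k/2}$.

For $i<k/2$, the odd element $e_0$ acts on $\eta_i$ by a nonzero scalar, by (4). Some monomial $x\in U$ sends $w$ to a nonzero multiple of $\eta_i$, and one of $x$ and $e_0x$ is even. Hence $\eta_i\in U^{\rm ev}w$. Similarly, for every monomial $x$, one of $x$ and $xe_0$ is even. Hence $U^{\rm ev}\eta_i=U\eta_i=T_i$.

*Inequivalence.* The weights $\mu_i$ with $0\le i\le k/2$ are distinct. It remains to exclude an isomorphism $\phi$ from $\Omega^{\rm odd}$ to a module with top vector $\eta_i$. Apply Lemma 1 to the graph of $1\otimes\phi$ in $T_{k/2}\oplus T_i$. It shows that $1\otimes\phi$ commutes with $U^{\rm ev}$. But $e_{-1/2}e_{1/2}$ kills $\eta_i$, whereas by (6) it multiplies $\tilde\eta$ by $-k/4$.

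*Completeness.* We have found $s$ inequivalent irreducible twisted modules. By (C1) there are no others. ∎

Lowest weights alone would not prove inequivalence. For $k=16$, the modules $\Omega_2$ and $\Omega^{\rm odd}$ have the same lowest weight.

We have $\mu_i=\frac{(k-2i)^2+k-2}{16(k+2)}>0$. Also $\lambda_{i,j}>0$ for $0\le j<i\le k$, unless $(i,j)=(k,0)$. So (C2) applies and gives the list of modules in the Theorem. Their number is
$$\frac12\Big(\frac{k(k+1)}2-s\Big)+2s+2s=\frac{k(k+1)+14s}4.$$
This equals $(k+1)(k+7)/4$ for odd $k$, and $(k^2+8k+28)/4$ for even $k$.

## 5. Lowest weights and lowest weight vectors

Let $M$ be a module in the table. Its top space is $\mathbb Cv$, and we choose signs so that $v\in M^+$. Put $\varepsilon=1$ if $M$ is untwisted and $\varepsilon=\frac12$ if $M$ is twisted. Then $M^-(r):=M^-\cap M(r)$ vanishes unless $r\in\varepsilon+\mathbb Z_{\ge0}$, and $W_{-r}v\in M^-(r)$.

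Since $M^\pm$ are irreducible, it remains to prove that
$$M^-(r)=0\ \text{ for } r<d,\qquad\text{and}\qquad W_{-d}v\ne0.\tag{7}$$
For $M=K$ this is part of (A). Assume from now on that $M\ne K$. Then $\Delta>0$. Since $L_1L_{-1}v=2\Delta v$, the vector $L_{-1}v\in M^+$ is nonzero.

### 5.1 A sum rule

The next lemma uses only the leading terms of the commutator of a weight 3 primary field, familiar from Zamolodchikov's $W_3$ algebra [Z].

**Lemma 3.** *Let $a,b\in\varepsilon+\mathbb Z$ with $0<a<b$. If $W_{-a}v=W_{-b}v=0$, then*
$$a^2+b^2=5-\frac{120\,\Delta}c.$$

*Proof.* For $m\in\varepsilon+\mathbb Z$, the commutator formula gives
$$[W_m,W_{-m}]v=\sum_{j=0}^5\binom{m+2}j(W_{j-2}W)_0\,v=p(m)\,v.$$
Here $p$ is a polynomial, because zero modes act on $\mathbb Cv$ by scalars. By (1), up to terms of degree at most 2,
$$p(m)\equiv\alpha\binom{m+2}5+\frac{6\alpha\Delta}c\binom{m+2}3\equiv\frac\alpha{120}\Big(m^5-\Big(5-\frac{120\Delta}c\Big)m^3\Big).$$
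Positive modes kill $v$, so $p$ vanishes at $\pm a$ and $\pm b$. Since $p$ has no $m^4$ term, its fifth root is $0$. Thus $p(m)=\frac\alpha{120}m(m^2-a^2)(m^2-b^2)$. Compare the coefficients of $m^3$. ∎

### 5.2 The first depth

**Lemma 4.** *In the rows of the table with $d=\varepsilon$, we have $W_{-\varepsilon}v\ne0$. In the other rows, $M^-(\varepsilon)=0$.*

*Proof.* By (A), the weight 3 space of $H\otimes K$ is spanned by $W$, $L_{-1}\omega$, $h(-1)\omega$ and vectors of $H$. So every $x$ in this space satisfies
$$x_{-\varepsilon}v\in\operatorname{span}\{h_{-\varepsilon}v,\ L_{-\varepsilon}v,\ W_{-\varepsilon}v\},\tag{8}$$
where $L_{-1/2}=0$. We apply this to $u=e(-2)f(-1)\mathbf 1$ and to $\sigma u$.

*Untwisted modules.* Let $M=M^{i,j}$. The depth one vectors of $L(k,i)$ of $h(0)$-weight $i-2j$ form the space
$$E=\mathbb Ch_{-1}v\oplus M(1).$$
By [Kac, Corollary 10.4], $L(k,i)$ is the module induced from $P_i$ modulo the submodule generated by the singular vector $e(-1)^{k-i+1}v^{i,0}$. So its depth one space is $sl_2\otimes P_i$ if $i<k$. If $i=k$, the $sl_2$-summand of dimension $k+3$ is removed.

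For $(i,j)=(k,k/2)$ and $(k/2,0)$, this gives $\dim E=2$. Hence $M(1)=\mathbb CL_{-1}v\subset M^+$, and $M^-(1)=0$.

For $j=i/2$ with $0<i<k$, the space $E$ has the basis $h_{-1}v,\ f_{-1}e_0v,\ e_{-1}f_0v$. From $Y(u,z)={:}\,\partial_zY(e,z)\,Y(f,z){:}$ and the same formula with $e$ and $f$ exchanged, we get
$$u_{-1}v=-f_{-1}e_0v,\qquad(\sigma u)_{-1}v=-e_{-1}f_0v.$$
So the span in (8) has dimension three, and $W_{-1}v\ne0$.

*Twisted modules.* The depth $\frac12$ space of $T_0$ is $\mathbb Ch_{-1/2}\eta_0$, by (5). That of $T^{\rm ev}$ is $\mathbb Ch_{-1/2}\eta_{k/2}$, by parity. Hence $M(\frac12)=0$ for $M=\Omega_0$ and $M=\Omega^{\rm ev}$.

In the remaining cases, by (8), it suffices to show that $u_{-1/2}v\notin\mathbb Ch_{-1/2}v$. Work modulo this line. For $m+n=-\frac12$, relation (2) gives $e_mf_nv\equiv f_ne_mv$. Since $v$ has depth at most $\frac12$ in $T_i$, this class is zero unless $m,n\le\frac12$.

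The part of (3) with $w=v$ and $m+n=-\frac12$ is therefore a finite sum. We may substitute $z_1=z+y$ term by term and cancel $y^2$. The coefficient of $y$ then gives
$$\begin{aligned}u_{-1/2}v&\equiv-\sum_{m+n=-1/2}(m+1)\,e_mf_nv\\&\equiv-\tfrac12e_{-1/2}f_0v-f_{-1/2}e_0v-\tfrac32f_{-1}e_{1/2}v\\&=\tfrac12e_{-1/2}e_0v-\tfrac32e_{-1}e_{1/2}v.\end{aligned}$$
Now use (4), (6) and $e_{-1/2}h_{-1/2}=h_{-1/2}e_{-1/2}-2e_{-1}$. We obtain
$$u_{-1/2}\eta_i\equiv\frac{k-2i}8\,e_{-1/2}\eta_i\quad(0<i<k/2),\qquad u_{-1/2}\tilde\eta\equiv\frac{3k+4}8\,e_{-1}\eta_{k/2}.$$
These vectors have depths $\frac12\le i/2$ and $1\le k/4$ respectively, where the modules agree with their Verma modules. By the Poincaré–Birkhoff–Witt theorem, neither lies in the corresponding line $\mathbb Ch_{-1/2}v$. ∎

### 5.3 End of the proof

Lemma 4 proves (7) in the rows with $d=\varepsilon$. In the other rows it gives $M^-(\varepsilon)=0$, and so $W_{-\varepsilon}v=0$.

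Suppose that also $W_{-\varepsilon-1}v=0$. If $\varepsilon=1$, Lemma 3 gives $\Delta=0$, which we have excluded. If $\varepsilon=\frac12$, it gives $\Delta=c/48$. But
$$\mu_i-\frac c{48}=\frac{3(k-2i)^2+k-4}{48(k+2)},$$
and for $k\ge3$ this vanishes only at $(k,i)=(4,2)$. So (7) holds with $d=\varepsilon+1$ in all remaining cases except $M=\Omega^{\rm ev}$ with $k=4$.

In that last case put $\eta=\eta_2$. The even part of the Verma module at depth $\frac32$ has the basis
$$h_{-3/2}\eta,\qquad h_{-1/2}^3\eta,\qquad h_{-1/2}e_{-1/2}^2\eta,\qquad e_{-1}e_{-1/2}\eta.$$
The two singular vectors (5) have depth $\frac32$. They are exchanged by the parity involution and have different $e_0$-eigenvalues. Their sum is thus a nonzero even vector, and $\dim T^{\rm ev}(\frac32)\le3$.

On the other hand, in $T^{\rm ev}=F\otimes M$ the three vectors
$$h_{-3/2}\eta,\qquad h_{-1/2}^3\eta,\qquad h_{-1/2}L_{-1}\eta$$
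are linearly independent modulo $M(\frac32)$. Hence $M(\frac32)=0$.

Finally $W_{-5/2}\eta\ne0$, because the identity of Lemma 3 cannot hold for both $(a,b)=(\frac12,\frac32)$ and $(a,b)=(\frac12,\frac52)$. This proves (7) with $d=\frac52$ and completes the proof of the Theorem. ∎
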